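\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\calN{\mathcal{N}}
\def\bD{\mathbf{D}}
\def\bK{\mathbf{K}}
\def\diffop{\mathbf{\Delta}}
\def\1{\mathbf{1}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\op{\mathrm{op}}

\begin{document}

\title[Locally stationary long memory: a short proof]{A short proof of asymptotic normality in locally stationary long memory estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roueff and von Sachs estimate the time-varying memory parameter of a locally stationary process by a local log-regression of wavelet variances, and show that the estimator is asymptotically normal. We give a short, self-contained proof of their theorem. The localized scalogram is handled as one quadratic form in the noise, whose matrix is controlled by one pointwise estimate of the wavelet filters. The original statement requires either Gaussian noise or a rectangular window. This restriction disappears, while the rate conditions and the limiting variance stay the same.
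\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The wavelet variances of a time series with memory parameter $d$ grow like $2^{2jd}$ with the scale index $j$. Regressing their logarithms on $j$ thus gives a semi-parametric estimator of $d$, see \cite{AV,MRT07}. Roueff and von Sachs \cite{RvS} let $d$ depend on rescaled time $u$, in the locally stationary framework of Dahlhaus \cite{Dahlhaus}, and estimate $d(u)$ from averages of squared wavelet coefficients localized around $u$. Their main result, \cite[Theorem~3]{RvS}, is a central limit theorem (CLT) for this estimator.

Their proof first replaces the observations by a stationary tangent process, using fourth-order cumulant bounds. It then splits into two cases. For Gaussian noise and general weights, it combines the approximation of wavelet spectral densities of \cite{MRT07} with results on Gaussian quadratic forms from \cite{MRT08}. For i.i.d.\ noise and rectangular weights, it invokes the CLT of Roueff and Taqqu \cite{RTb}, which rests in turn on their theory of arrays of decimated linear processes \cite{RTa}. General weights with non-Gaussian noise are not covered, see \cite[Remark~1]{RvS}.

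We treat all these cases at once, and use none of these results. A linear combination of tangent scalograms is a quadratic form in the noise. Such a form is close to Gaussian if its matrix has a small operator norm, and its variance does not depend on the law of the noise if the diagonal is small too. The point is that these two conditions are an $L^2$ and an $L^1$ bound on the same transfer function. Both follow from a single pointwise estimate, which also gives the bias and the limiting variance. As for the tangent approximation, it is needed only in probability, so the triangle inequality replaces the cumulant bounds. The only outside tools are elementary Fourier analysis, L\'evy's continuity theorem and the $\delta$-method.

Our two lemmas are not new in substance, but both have short proofs, which we include. Lemma~\ref{lem:filter} is a pointwise form of \cite[Theorem~1 and Proposition~3]{MRT07}, and relies on the same comparison of the filters with $\hat\psi$, through the classical Strang--Fix conditions. Lemma~\ref{lem:quad} is a CLT for quadratic forms of a type going back to \cite{Rotar,deJong}. For i.i.d.\ noise it is contained in \cite[Theorem~2.1]{BGK}, and \cite{GT} gives quantitative results. We prove it by the Stein--Tikhomirov method \cite{Tikh}. The tangent process, and the use of an operator norm in the Gaussian case, are taken from \cite{RvS}. That the fourth cumulant of the noise drops out of the limit was found, for constant weights, in \cite{RTa}.

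Sections~\ref{sec:2} and~\ref{sec:3} describe the model and the estimator. The results are stated in Section~\ref{sec:4} and commented on in Section~\ref{sec:5}. Their proofs are in Appendix~\ref{app:A}, and the two lemmas in Appendix~\ref{app:B}.

\section{Model set-up}\label{sec:2}

Let $\{\varepsilon_t\}_{t\in\Z}$ be a centered white noise of unit variance, with spectral representation $\varepsilon_t=\int_{-\pi}^\pi\rme^{\rmi t\lambda}\rmd Z(\lambda)$. Thus, if $G(\lambda)=\sum_t g(t)\rme^{\rmi t\lambda}$ with $g\in\ell^2(\Z)$,
\begin{equation}\label{eq:iso}
\int_{-\pi}^\pi G\,\rmd Z=\sum_t g(t)\varepsilon_t\;,\qquad
\E\Big|\int_{-\pi}^\pi G\,\rmd Z\Big|^2=\frac1{2\pi}\int_{-\pi}^\pi|G|^2\;.
\end{equation}
Write $[\diffop X]_t=X_t-X_{t-1}$. For some integer $p\geq0$, the observations satisfy
$$
\diffop^pX_{t,T}=\int_{-\pi}^\pi A^0_{t,T}(\lambda)\,\rme^{\rmi t\lambda}\,\rmd Z(\lambda)\;,\qquad 1\leq t\leq T\;,
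$$
where the functions $A^0_{t,T}\in L^2([-\pi,\pi])$ have real Fourier coefficients. We fix a rescaled time $u\in[0,1]$ and mostly omit it from the notation; in particular $d$ stands for $d(u)$. Limits are taken as $T\to\infty$, and $C$ denotes a constant that may change from line to line.

\begin{assumption}\label{ass:model}
The $\varepsilon_t$ are independent and $\sup_t\E[\varepsilon_t^4]<\infty$. There are a function $A=A(u,\cdot)$ and an exponent $D<1/2$ such that
\begin{equation}\label{eq:lip}
|A^0_{t,T}(\lambda)-A(\lambda)|\leq C\,\big(T^{-1}+|t/T-u|\big)\,|\lambda|^{-D}\;,\qquad 1\leq t\leq T,\ |\lambda|\leq\pi\;.
\end{equation}
Moreover, for some $d<p+1/2$ and $\beta\in(0,2]$,
\begin{equation}\label{eq:f}
f(\lambda):=|1-\rme^{-\rmi\lambda}|^{-2p}|A(\lambda)|^2=|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda)\;,
\end{equation}
where $f^*(0)>0$ and $|f^*(\lambda)-f^*(0)|\leq C|\lambda|^\beta$ on $[-\pi,\pi]$.
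\end{assumption}

Condition~\eqref{eq:lip} is the sum of the two local stationarity bounds of \cite{RvS}. It makes $A$ an $L^2$ limit of functions $A^0_{t,T}$, so $A$ has real Fourier coefficients as well. The \emph{tangent process} is $\diffop^pX_t(u)=\int A(\lambda)\rme^{\rmi t\lambda}\rmd Z(\lambda)$.

\section{Wavelet estimation method}\label{sec:3}

\subsection{Wavelet coefficients}
Let $\phi$ and $\psi$ be real functions, with Fourier transforms $\hat\phi(\xi)=\int\phi(x)\rme^{-\rmi\xi x}\rmd x$ and $\hat\psi$. We assume throughout that, for an integer $M\geq1$ and a real $\alpha>1$,
\begin{enumerate}[({W}-1)]
\item $\phi$ and $\psi$ are integrable, have compact support, and $\int\phi=\int\psi^2=1$;
\item $|\hat\psi(\xi)|\leq C(1+|\xi|)^{-\alpha}$ on $\R$;
\item $\int x^n\psi(x)\,\rmd x=0$ for $0\leq n<M$;
\item $\sum_{k\in\Z}k^n\phi(\cdot-k)$ is a polynomial of degree $n$ for $0\leq n<M$.
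\end{enumerate}
We also assume throughout that
\begin{equation}\label{eq:Malpha}
M\geq p\vee d\qquad\text{and}\qquad\kappa:=2\alpha+2d-\beta>1\;.
\end{equation}
The filter at scale $j$ and its transfer function are
$$
h_{j,t}=2^{-j/2}\int\phi(x+t)\,\psi(2^{-j}x)\,\rmd x\;,\qquad H_j(\lambda)=\sum_t h_{j,t}\,\rme^{-\rmi t\lambda}\;.
$$
The available wavelet coefficients are $W_{j,k;T}=\sum_s h_{j,s}X_{2^jk-s,T}$ for $0\leq k<T_j$, where $T_j=2^{-j}T+O(1)$ is such that only observations with indices in $\{1,\dots,T\}$ are involved.

By (W-3) and (W-4), $\sum_t t^nh_{j,t}=0$ for $n<M$. Hence $H_j(\lambda)=(1-\rme^{-\rmi\lambda})^p\tilde H_j(\lambda)$ for a trigonometric polynomial $\tilde H_j$, and
\begin{equation}\label{eq:W}
W_{j,k;T}=\sum_s\tilde h_{j,s}\,\diffop^pX_{2^jk-s,T}\;.
\end{equation}
The coefficients $\tilde h_{j,s}$ of $\tilde H_j$ are obtained from $h_{j,\cdot}$ by $p$ cumulative summations, and vanish outside the convex hull of the support of $h_{j,\cdot}$. Since $\hat\psi$ is integrable, $\psi$ is bounded and $|h_{j,t}|\leq C2^{-j/2}$. Therefore
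\begin{equation}\label{eq:htilde}
\tilde h_{j,s}=0\ \text{ for }|s|>C2^j\;,\qquad\sum_s|\tilde h_{j,s}|\leq C\,2^{j(p+1/2)}\;.
\end{equation}
Putting the tangent process in~\eqref{eq:W} defines the tangent coefficients
\begin{equation}\label{eq:Wu}
W_{j,k}(u)=\int_{-\pi}^\pi\tilde H_j(\lambda)A(\lambda)\,\rme^{\rmi2^jk\lambda}\,\rmd Z(\lambda)\;.
\end{equation}

\subsection{Local scalogram, tangent scalogram and estimator}
Let $\gamma_j(k)=\gamma_{j,T}(k)$, $k\in\Z$, be non-negative weights that sum to one and vanish outside $\{0,\dots,T_j-1\}$. The \emph{local} and \emph{tangent scalograms} are
$$
\widehat\sigma_j^2=\sum_k\gamma_j(k)W_{j,k;T}^2\;,\qquad\widetilde\sigma_j^2=\sum_k\gamma_j(k)W_{j,k}^2(u)\;.
$$
Fix $w_0,\dots,w_\ell$ with $\sum_iw_i=0$ and $2\log(2)\sum_iiw_i=1$. Given a lowest scale $L=L_T$, the estimator of $d$ is
$$
\widehat d_T(L)=\sum_{i=0}^\ell w_i\log\widehat\sigma^2_{L+i}\;.
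$$

\subsection{Conditions on the weights and an example}
Set $\delta_j=\max_k\gamma_j(k)$, $\delta=\delta_L$ and $\Phi_j(\lambda)=\sum_k\gamma_j(k)\rme^{\rmi k\lambda}$.

\begin{assumption}\label{ass:weights}
For $j=L+i$ and each $i=0,\dots,\ell$:
\begin{enumerate}[(i)]
\item $\delta\to0$ and $\delta_j\sim2^i\delta$;
\item for $0\leq m\leq i$ and $0\leq v<2^m$,
$$
2\pi\,\delta_j^{-1}\sum_l\gamma_j(l)\,\gamma_{j-m}(2^ml+v)\to V(m,v)\;;
$$
\item $\sup_{\eta\leq|\lambda|\leq\pi}|\Phi_j(\lambda)|^2=o(\delta_j)$ for every $\eta>0$;
\item $\sum_k\gamma_j(k)(k-2^{-j}uT)^2=O(\delta_j^{-2})$.
\end{enumerate}
\end{assumption}

Each item is a special case of the item with the same number in \cite[Assumption~2]{RvS}. For (ii) this is Parseval's identity, and $V(m,v)$ is the constant denoted there by $V(0,0;m,v)$.

\begin{example}[Rectangular weights]\label{ex:rect}
As in \cite[Assumption~3]{RvS}, let $\gamma_j$ be uniform on $I_j=\{0\leq k<T_j:|k-uT_j|\leq bT_j/2\}$, where $b\to0$ and $bT_L\to\infty$. The interval $J=\{x\in[0,T]:|x-uT|\leq bT/2\}$ has length $|J|\geq bT/2$, and the endpoints of $I_j$ are within $O(1)$ of those of $2^{-j}J$. Thus $\delta_j^{-1}=2^{-j}|J|+O(1)\to\infty$, which gives (i) and (iv). All but $O(1)$ of the $l\in I_j$ satisfy $2^ml+v\in I_{j-m}$, which gives (ii) with $V(m,v)=2\pi2^{-m}$. Finally (iii) follows from $|\Phi_j(\lambda)|\leq\delta_j/|\sin(\lambda/2)|$.
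\end{example}

\section{Asymptotic properties}\label{sec:4}

The limits are expressed through the functions
$$
F_{\infty,m}(\xi)=2^{-m/2}\,|\xi|^{-2d}\,\overline{\hat\psi(\xi)}\,\hat\psi(2^{-m}\xi)\;,\qquad m\geq0\;.
$$
Let $\bK=\int_\R F_{\infty,0}\in(0,\infty)$ and
\begin{equation}\label{eq:D}
\bD_{\infty,m,v}(\lambda)=\sum_{n\in\Z}F_{\infty,m}(\lambda+2n\pi)\,\rme^{-\rmi2^{-m}v(\lambda+2n\pi)}\;.
\end{equation}
Let $\Sigma$ be the symmetric matrix with entries
\begin{equation}\label{eq:Sigma}
\Sigma_{i,i-m}=2\cdot2^{(1+4d)i}\sum_{v=0}^{2^m-1}V(m,v)\int_{-\pi}^\pi|\bD_{\infty,m,v}|^2\;,\qquad0\leq m\leq i\leq\ell\;.
\end{equation}
These are the quantities $\bK(d(u))$, $\bD_{\infty,m,v}(\cdot\,;d(u))$ and $\Sigma(u)$ of \cite{RvS}.

\subsection{The local scalogram}
We normalize the scalograms by setting
$$
c_L^2=\frac{2\pi\,2^{-2Ld}}{f^*(0)}\;,\qquad\widehat s_i=c_L^2\,\widehat\sigma^2_{L+i}\;,\qquad\widetilde s_i=c_L^2\,\widetilde\sigma^2_{L+i}\;.
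$$
The factor $2\pi$ comes from~\eqref{eq:iso}. It is not carried in \cite{RvS} and has no effect on the estimator. The first proposition bounds the bias and the cost of non-stationarity, the latter in terms of
$$
\zeta=2^{(3/2+p-d)L}\,T^{-1}\delta^{-1}\;.
$$

\begin{prop}\label{prop:approx}
Under Assumptions~\ref{ass:model} and~\ref{ass:weights}, for $i=0,\dots,\ell$,
$$
\E[\widetilde s_i]=2^{2id}\,\bK+O(2^{-\beta L})\qquad\text{and}\qquad\E|\widehat s_i-\widetilde s_i|=O(\zeta+\zeta^2)\;.
$$
\end{prop}

\begin{prop}\label{prop:clt}
Under Assumptions~\ref{ass:model} and~\ref{ass:weights}, if $L\to\infty$, then
$$
\delta^{-1/2}\big(\widetilde s_i-\E[\widetilde s_i]\big)_{0\leq i\leq\ell}\Rightarrow\calN(0,\Sigma)\;.
$$
\end{prop}

\subsection{The estimator $\widehat d_T(L)$}

\begin{theo}\label{theo:main}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:weights} hold, and that \textup{(W-1)--(W-4)} hold with $M\geq p\vee d$ and $\alpha>(1+\beta)/2-d$. If
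\begin{equation}\label{eq:rates}
2^{(3+2(p-d))L}\,T^{-2}\delta^{-3}\to0\qquad\text{and}\qquad2^{-2\beta L}\delta^{-1}\to0\;,
\end{equation}
then $\delta^{-1/2}\big(\widehat d_T(L)-d\big)\Rightarrow\calN(0,\mathcal V)$, where
$$
\mathcal V=\frac1{\bK^2}\sum_{i,i'=0}^\ell\Sigma_{i,i'}\,2^{-2(i+i')d}\,w_iw_{i'}\;.
$$
\end{theo}

\begin{remark}
Theorem~\ref{theo:main} contains \cite[Theorem~3]{RvS}, which has the same conditions on $M$, $\alpha$ and $L$, the same conclusion, and two cases. In case (a) the noise is i.i.d.\ with a finite fourth moment and the weights are those of Example~\ref{ex:rect}. In case (b) the weights satisfy Assumption~\ref{ass:weights} and the white noise is Gaussian, hence i.i.d.
\end{remark}

\section{Conclusion}\label{sec:5}

Neither Gaussianity nor a rectangular window is needed for the asymptotic normality of the local wavelet estimator. For instance, the theorem now applies with non-Gaussian noise to the smooth kernels and the recursive weights proposed in \cite{RvS}. In the proof, growing scales make the diagonal of the quadratic form small, and spread-out weights make its operator norm small. Nothing is required of the phase of $A$. We have not addressed the optimality of the conditions~\eqref{eq:rates}.

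\appendix

\section{Postponed proofs}\label{app:A}

Here $j=L+i$ with $0\leq i\leq\ell$, and $Y_{j,k}=c_LW_{j,k}(u)$, so that $\widetilde s_i=\sum_k\gamma_j(k)Y_{j,k}^2$. For $0\leq m\leq i$ define
\begin{equation}\label{eq:F}
F_{j,m}(\xi)=\frac{2^{-j(1+2d)}}{f^*(0)}\,\big[H_j\overline{H_{j-m}}f\big](2^{-j}\xi)\;\1_{\{|\xi|\leq2^j\pi\}}\;.
\end{equation}
By \eqref{eq:iso}, \eqref{eq:f}, \eqref{eq:Wu} and the substitution $\xi=2^j\lambda$,
\begin{equation}\label{eq:cov}
\E[Y_{j,k}\,Y_{j-m,2^ml+v}]=2^{2id}\int_\R F_{j,m}(\xi)\,\rme^{\rmi\xi(k-l-2^{-m}v)}\,\rmd\xi\;.
\end{equation}
All we need to know about $F_{j,m}$ is the following estimate, proved in Lemma~\ref{lem:filter}:
\begin{equation}\label{eq:key}
|F_{\infty,m}(\xi)|+2^{\beta j}\,|F_{j,m}(\xi)-F_{\infty,m}(\xi)|\leq C\,(1+|\xi|)^{-\kappa}\;.
\end{equation}
Recall that $\kappa>1$.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
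By~\eqref{eq:cov} and~\eqref{eq:key}, $\E[Y_{j,k}^2]=2^{2id}\bK+O(2^{-\beta j})$ uniformly in $k$. This gives the first claim.

Since $|\lambda|^{-D}$ is square integrable, \eqref{eq:lip} yields
$$
\|\diffop^pX_{t,T}-\diffop^pX_t(u)\|_{L^2}\leq C\,T^{-1}(1+|t-uT|)\;.
$$
By \eqref{eq:W}, \eqref{eq:htilde} and the triangle inequality, $R_k=c_LW_{j,k;T}-Y_{j,k}$ therefore satisfies
$$
\|R_k\|_{L^2}\leq C\,2^{-Ld}\,2^{j(p+3/2)}\,T^{-1}\big(1+|k-2^{-j}uT|\big)\;.
$$
Hence $\sum_k\gamma_j(k)\|R_k\|_{L^2}^2=O(\zeta^2)$ by Assumption~\ref{ass:weights}(i) and (iv). The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:L1}
\|\widehat s_i-\widetilde s_i\|_{L^1}\leq\sum_k\gamma_j(k)\,\|R_k\|_{L^2}\big(\|R_k\|_{L^2}+2\|Y_{j,k}\|_{L^2}\big)=O(\zeta^2+\zeta)\;.
\end{equation}
This is the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Write $Y_{j,k}=\sum_ty_{j,k}(t)\varepsilon_t$ with $y_{j,k}\in\ell^2(\Z)$, and fix $\mu\in\R^{\ell+1}$. Then $\delta^{-1/2}\sum_i\mu_i(\widetilde s_i-\E[\widetilde s_i])$ is the centered quadratic form $Q(q)$ of Appendix~\ref{app:B}, with matrix
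$$
q=\delta^{-1/2}\sum_{i=0}^\ell\mu_i\sum_k\gamma_{L+i}(k)\,y_{L+i,k}\,y_{L+i,k}^\top\;.
$$
By Lemma~\ref{lem:quad} and the Cram\'er--Wold device, it is enough to show that
$$
\|q\|_\op\to0\;,\qquad\sum_tq_{tt}^2\to0\;,\qquad2\|q\|_2^2\to\mu^\top\Sigma\mu\;.
$$

\emph{Step 1: operator norm and diagonal.}
Let $x$ be a finitely supported real sequence with $\|x\|_2=1$, and $\hat x(\xi)=\sum_kx_k\rme^{\rmi k\xi}$. By~\eqref{eq:Wu}, the sequence $g=\sum_kx_ky_{j,k}$ has Fourier series $G(\lambda)=c_L\tilde H_j(\lambda)A(\lambda)\hat x(2^j\lambda)$. By~\eqref{eq:F} and~\eqref{eq:key},
$$
|G(2^{-j}\xi)|^2\leq C\,2^j\,(1+|\xi|)^{-\kappa}\,|\hat x(\xi)|^2\;,\qquad|\xi|\leq2^j\pi\;.
$$
The integrals of $|\hat x|$ and $|\hat x|^2$ over a period are at most $2\pi$. Summing over periods, we get
$$
\int_{-\pi}^\pi|G|^a\leq C\,2^{j(a/2-1)}\sum_{|n|\leq2^j}(1+|n|)^{-a\kappa/2}\;,\qquad a=1,2\;.
$$
As $\kappa>1$, the right-hand side is bounded for $a=2$ and tends to zero for $a=1$. So $\|g\|_2\leq C$ and $\sup_t|g(t)|=o(1)$, uniformly in $x$. Taking the supremum over $x$, these two bounds become
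$$
\sup_{\|z\|_2=1}\sum_k\langle y_{j,k},z\rangle^2\leq C\;,\qquad\sup_t\sum_ky_{j,k}(t)^2\to0\;.
$$
Since $\gamma_j(k)\leq C\delta$, it follows that $\|q\|_\op=O(\delta^{1/2})$ and $\sup_t|q_{tt}|=o(\delta^{1/2})$. Since the weights sum to one and $\|y_{j,k}\|_2\leq C$, we also have $\sum_t|q_{tt}|=O(\delta^{-1/2})$. Hence $\sum_tq_{tt}^2\to0$.

\emph{Step 2: variance.}
Expanding $\|q\|_2^2$ and using $\langle y_{j,k},y_{j',k'}\rangle=\E[Y_{j,k}Y_{j',k'}]$, we see that it remains to show, for $0\leq m\leq i$,
\begin{equation}\label{eq:var}
\frac2\delta\sum_{k,k'}\gamma_j(k)\,\gamma_{j-m}(k')\,\big(\E[Y_{j,k}Y_{j-m,k'}]\big)^2\to\Sigma_{i,i-m}\;.
\end{equation}
Put $k'=2^ml+v$ with $0\leq v<2^m$, and $k=l+n$. By~\eqref{eq:cov}, the left-hand side equals
\begin{equation}\label{eq:var2}
2\cdot2^{4id}\,\frac{\delta_j}\delta\sum_{v=0}^{2^m-1}\sum_{n\in\Z}r_{j,v}(n)^2\,\Pi_{j,v}(n)\;,
\end{equation}
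where
$$
r_{j,v}(n)=\int_{-\pi}^\pi\bD_{j,m,v}(\lambda)\,\rme^{\rmi n\lambda}\,\rmd\lambda\;,\qquad
\Pi_{j,v}(n)=\frac1{\delta_j}\sum_l\gamma_j(l+n)\,\gamma_{j-m}(2^ml+v)\;,
$$
and $\bD_{j,m,v}$ is defined by~\eqref{eq:D} with $F_{j,m}$ in place of $F_{\infty,m}$.

By~\eqref{eq:key}, $\bD_{j,m,v}$ converges in $L^\infty$ to the bounded function $\bD_{\infty,m,v}$. So $r_{j,v}$ converges in $\ell^2$ to a sequence of squared norm $2\pi\int_{-\pi}^\pi|\bD_{\infty,m,v}|^2$.

Next, $0\leq\Pi_{j,v}\leq1$, and $\Pi_{j,v}(0)\to V(m,v)/(2\pi)$ by Assumption~\ref{ass:weights}(ii). The Cauchy--Schwarz inequality, Parseval's identity and $\sum_k\gamma_j(k)^2\leq\delta_j$ give, for any $\eta>0$,
\begin{align*}
|\Pi_{j,v}(n)-\Pi_{j,v}(0)|^2&\leq\frac{\delta_{j-m}}{2\pi\delta_j^2}\int_{-\pi}^\pi|\rme^{\rmi n\lambda}-1|^2\,|\Phi_j(\lambda)|^2\,\rmd\lambda\\
&\leq C\Big(n^2\eta^2+\delta_j^{-1}\sup_{\eta\leq|\lambda|\leq\pi}|\Phi_j(\lambda)|^2\Big)\;.
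\end{align*}
By Assumption~\ref{ass:weights}(iii), $\Pi_{j,v}(n)$ thus has the same limit for every $n$. By dominated convergence, the sum over $n$ in~\eqref{eq:var2} tends to $V(m,v)\int_{-\pi}^\pi|\bD_{\infty,m,v}|^2$. Since $\delta_j/\delta\to2^i$, this proves~\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Conditions~\eqref{eq:rates} say that $\zeta$ and $2^{-\beta L}$ are $o(\delta^{1/2})$; in particular $L\to\infty$. Propositions~\ref{prop:approx} and~\ref{prop:clt} then give
$$
\delta^{-1/2}\big(\widehat s_i-2^{2id}\bK\big)_{0\leq i\leq\ell}\Rightarrow\calN(0,\Sigma)\;.
$$
The two constraints on the $w_i$ imply
\begin{equation}\label{eq:log}
\widehat d_T(L)-d=\sum_{i=0}^\ell w_i\log\frac{\widehat s_i}{2^{2id}\bK}\;,
\end{equation}
and the $\delta$-method concludes the proof.
\end{proof}

\begin{remark}[Rates under dependent noise]
The same computations give the error bounds of \cite[Theorem~1 and Corollary~2]{RvS}, which are not needed above. There the noise is only uncorrelated, and its fourth-order cumulants have a bounded spectral density $\hat\kappa_4$. For finitely supported $q$, with $\hat q(\lambda_1,\lambda_2)=\sum_{s,t}q_{st}\rme^{\rmi(s\lambda_1+t\lambda_2)}$, one then has
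$$
\E[Q(q)^2]=2\|q\|_2^2+\int_{[-\pi,\pi]^3}\hat q(\lambda_1,\lambda_2)\,\hat q(\lambda_3,-\lambda_1-\lambda_2-\lambda_3)\,\hat\kappa_4(\lambda)\,\rmd\lambda\;.
$$
By the Cauchy--Schwarz inequality, \eqref{eq:Q2} below remains true, and with it~\eqref{eq:L4}. As \eqref{eq:var2} is bounded, $\mathrm{Var}(\widetilde s_i)=O(\delta)$. By~\eqref{eq:L4}, we may replace $L^1$ and $L^2$ by $L^2$ and $L^4$ in~\eqref{eq:L1}. Hence, if $\zeta\to0$,
$$
\E\big[(\widehat s_i-2^{2id}\bK)^2\big]=O(\delta+\zeta^2+2^{-2\beta L})\;.
$$
If also $L\to\infty$, \eqref{eq:log} gives $\widehat d_T(L)-d=O_p(\delta^{1/2}+\zeta+2^{-\beta L})$.
\end{remark}

\section{Technical lemmas}\label{app:B}

\begin{lem}\label{lem:filter}
Assume \textup{(W-1)--(W-4)}, \eqref{eq:f} and~\eqref{eq:Malpha}, and fix $m\geq0$. Then~\eqref{eq:key} holds for all $j\geq m$ and $\xi\neq0$.
\end{lem}

\begin{proof}
For $a=0,\dots,M-1$, the function $\sum_k(x-k)^a\phi(x-k)$ is $1$-periodic in $x$ and, by (W-4), a polynomial. So it is constant. Its $n$-th Fourier coefficient is $\rmi^a\hat\phi^{(a)}(2n\pi)$, which therefore vanishes for $n\neq0$. As $\hat\phi^{(M)}$ is bounded, $|\hat\phi(\lambda+2n\pi)|\leq C|\lambda|^M$ uniformly in $n\neq0$.

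Fourier inversion gives $h_{j,t}=(2\pi)^{-1}2^{j/2}\int_\R\hat\phi(\lambda)\overline{\hat\psi(2^j\lambda)}\rme^{\rmi t\lambda}\rmd\lambda$. Folding this integral onto $[-\pi,\pi]$ and using (W-2), we get, for $|\lambda|\leq\pi$,
\begin{equation}\label{eq:poisson}
2^{-j/2}H_j(\lambda)=\sum_{n\in\Z}\big[\hat\phi\,\overline{\hat\psi(2^j\cdot)}\big](\lambda+2n\pi)=\hat\phi(\lambda)\overline{\hat\psi(2^j\lambda)}+O(2^{-j\alpha}|\lambda|^M)\;.
\end{equation}

Now set
$$
\lambda=2^{-j}\xi\;,\qquad\rho=2^{-j}(1+|\xi|)\;,\qquad\omega=|\xi|^M(1+|\xi|)^{-\alpha-M}\;.
$$
By (W-1)--(W-3), $\hat\psi(\xi)$ and $\hat\psi(2^{-m}\xi)$ are $O(\omega)$, so $|F_{\infty,m}(\xi)|\leq C|\xi|^{-2d}\omega^2$. Since $M\geq d$, we have $|\xi|^{-2d}\omega^2\leq(1+|\xi|)^{-\kappa-\beta}$. It is thus enough to prove
\begin{equation}\label{eq:rel}
|F_{j,m}(\xi)-F_{\infty,m}(\xi)|\leq C\,|\xi|^{-2d}\omega^2\rho^\beta\;.
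\end{equation}
If $|\lambda|>\pi$, this is clear, because $F_{j,m}(\xi)=0$ and $\rho>1$. Otherwise $|\lambda|\leq\rho\leq1+\pi$. The error term in~\eqref{eq:poisson} is then $O(\omega\rho^{\alpha+M})=O(\omega\rho^\beta)$, since $\alpha+M>2\geq\beta$. Moreover $|\hat\phi|^2$ is smooth and even, so $|\hat\phi(\lambda)|^2=1+O(\lambda^2)$. Applying~\eqref{eq:poisson} at scales $j$ and $j-m$, we obtain
$$
2^{-j}H_j(\lambda)\overline{H_{j-m}(\lambda)}=2^{-m/2}\,\overline{\hat\psi(\xi)}\,\hat\psi(2^{-m}\xi)+O(\omega^2\rho^\beta)\;.
$$
Finally, \eqref{eq:f} and $|1-\rme^{-\rmi\lambda}|^{-2d}=|\lambda|^{-2d}(1+O(\lambda^2))$ give
$$
2^{-2jd}f(\lambda)/f^*(0)=|\xi|^{-2d}\big(1+O(\rho^\beta)\big)\;.
$$
The product of the last two displays is~\eqref{eq:rel}.
\end{proof}

For a real symmetric matrix $q=(q_{st})_{s,t\in\Z}$, let $\|q\|_2^2=\sum_{s,t}q_{st}^2$ and let $\|q\|_\op$ be its operator norm on $\ell^2(\Z)$. If $q$ is finitely supported, put $Q(q)=\sum_{s,t}q_{st}(\varepsilon_s\varepsilon_t-\1_{\{s=t\}})$. For noise as in Assumption~\ref{ass:model},
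\begin{equation}\label{eq:Q2}
\E[Q(q)^2]=2\sum_{s\neq t}q_{st}^2+\sum_tq_{tt}^2\,\mathrm{Var}(\varepsilon_t^2)\leq C\|q\|_2^2\;.
\end{equation}
So $Q$ extends by continuity to all $q$ with $\|q\|_2<\infty$. By truncation, $Q(yy^\top)=(\sum_ty(t)\varepsilon_t)^2-\|y\|_2^2$ for $y\in\ell^2(\Z)$, and hence
\begin{equation}\label{eq:L4}
\Big\|\sum_ty(t)\varepsilon_t\Big\|_{L^4}\leq C\|y\|_2\;.
\end{equation}

\begin{lem}\label{lem:quad}
Let the noise be as in Assumption~\ref{ass:model}, and let $q$ depend on $T$. If $\|q\|_\op\to0$, $\sum_tq_{tt}^2\to0$ and $2\|q\|_2^2\to\tau<\infty$, then $Q(q)\Rightarrow\calN(0,\tau)$.
\end{lem}

\begin{proof}
Restrict $q$ to a large enough finite square and delete its diagonal. This changes $q$ by $o(1)$ in the norm $\|\cdot\|_2$ and at most doubles $\|q\|_\op$. By~\eqref{eq:Q2}, we may thus assume that $q$ is finitely supported and has zero diagonal.

Let $U_t=\sum_sq_{st}\varepsilon_s$, so that $Q=Q(q)=\sum_t\varepsilon_tU_t$. Both $U_t$ and $Q_t=Q-2\varepsilon_tU_t$ are functions of $(\varepsilon_s)_{s\neq t}$. Expanding $\rme^{2\rmi\theta\varepsilon_tU_t}$ to first order and using $\E[\varepsilon_t]=0$ and $\E[\varepsilon_t^2]=1$, we find
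\begin{align*}
\E[\varepsilon_tU_t\,\rme^{\rmi\theta Q}]&=2\rmi\theta\,\E[U_t^2\,\rme^{\rmi\theta Q_t}]+O(\theta^2\,\E|U_t|^3)\\
&=2\rmi\theta\,\E[U_t^2\,\rme^{\rmi\theta Q}]+O(\theta^2\,\E|U_t|^3)\;.
\end{align*}
We sum over $t$. Each column of $q$ has norm at most $\|q\|_\op$, so by~\eqref{eq:L4}
$$
\sum_t\E|U_t|^3\leq C\sum_t\Big(\sum_sq_{st}^2\Big)^{3/2}\leq C\|q\|_\op\|q\|_2^2\to0\;.
$$
Also $\sum_tU_t^2=\|q\|_2^2+Q(q^2)$, where $\|Q(q^2)\|_{L^2}\leq C\|q\|_\op\|q\|_2\to0$ by~\eqref{eq:Q2}. Hence $\chi(\theta)=\E[\rme^{\rmi\theta Q}]$ satisfies
$$
\chi'(\theta)=\rmi\sum_t\E[\varepsilon_tU_t\,\rme^{\rmi\theta Q}]=-2\theta\|q\|_2^2\,\chi(\theta)+o(1)\;,
$$
uniformly for bounded $\theta$. So the derivative of $\exp(\theta^2\|q\|_2^2)\chi(\theta)$ tends to zero locally uniformly. Since $\chi(0)=1$, we conclude that $\chi(\theta)\to\rme^{-\tau\theta^2/2}$.
\end{proof}

\end{document}
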